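\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\parskip=0.3cm

\centerline{\bf Sharp bounds on elastic cross sections without the Odderon,}
\centerline{\bf from the ISR to the LHC}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which energy dependence of $d\sigma/dt$ can be produced by $C$-even Regge exchanges alone. The number of poles and cuts, their residues and their trajectories are arbitrary. If the $j$-plane weight lies in a real interval of unit length and changes sign at most $n$ times, the cross section equals an incoherent sum of multipole Pomerons of order at most $n+1$. This gives the complete set of linear inequalities between cross sections at any number of energies. The case $n=1$, which contains the dipole Pomeron and recent three- and four-term Pomeron fits, is solved in closed form with optimal constants. The $pp$ data at 62.5 GeV and 8 TeV exceed by a factor of about 45 a bound obeyed by the dipole Pomeron model for every residue function and every non-decreasing trajectory. A general dipole, with independent residues and spin, survives only if its trajectory is essentially flat. A lower limit on the non-Pomeron contribution follows.
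\end{abstract}

\section{Introduction}

Elastic $pp$ scattering has been measured through the dip-bump region from the ISR up to 13 TeV, yet it is still disputed whether the data need an Odderon. The question is usually addressed by fitting a $C$-even amplitude with a dozen parameters. When such a fit fails, one does not know whether another parametrization would succeed.

We show that, for a very large class of Regge amplitudes, this can be decided by inequalities that contain no residues. They are necessary and sufficient once incoherent sums are admitted.

Our starting point is the work of Jenkovszky, Lengyel and Lontkovskyi \cite{JLL}. They took the dipole Pomeron (DP) of Ref.~\cite{JW}, with an exponential residue and a linear trajectory, and fitted it together with secondary Reggeons to $pp$ data. The fit did not reproduce the evolution of the dip, and they concluded that the Odderon is needed even for $pp$ scattering alone. Fits including the LHC data followed, with a dipole \cite{SBJ} or a maximal \cite{MN} Odderon. A criterion that improves on such arguments should:
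\begin{itemize}
\item hold for all residues and trajectories;
\item admit any number of poles and cuts;
\item allow for spin;
\item have optimal constants.
\end{itemize}

The D0--TOTEM comparison \cite{D0TOTEM} avoids a dynamical model, but extrapolates the $pp$ data to 1.96 TeV with empirical functions of energy. Other analyses assume a scaling law \cite{Csorgo}, or combine one with the signature phase \cite{VGPR,Pras}. Closest to our setting is the recent study of Luna, Ryskin and Khoze \cite{LRK}. They fit three or four $C$-even terms, with linear trajectories and exponential residues, to the data above 500 GeV, and find no stable need for an Odderon. We are not aware of an earlier description of all the cross sections that sums of this kind can produce.

We assume the following.

1. At the energies compared, the amplitude is a sum of Regge contributions of positive signature. This is the hypothesis under test.

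2. At fixed $t$, the $j$-plane singularities lie in a real interval $[\alpha_-,\alpha_+]$ of length at most one. A singularity further to the left would be suppressed by more than a power of $s$, like the corrections already omitted in the Regge form.

3. With spin, assumptions 1 and 2 apply to each helicity amplitude, up to a phase independent of energy.

The mathematical tool is total positivity \cite{Polya,Karlin}. The new step is that the signature phase turns positivity for a single multipole into total positivity of the interference kernel of any two exchanges. No fit is made in this paper. All numbers come from substituting published values into closed formulas.

\section{The class of models}

Put
\begin{equation}
y=\ln(s/s_0),\qquad a=\pi/2,\qquad z=y-ia,\qquad \omega=j-1 .
\end{equation}
We write the amplitude as $A=isF(z)/\sqrt\pi$ and, at fixed $t$, abbreviate
\begin{equation}
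\sigma(y)\equiv\frac{d\sigma}{dt}=\frac{\pi}{s^2}|A|^2=|F(y-ia)|^2 .
\end{equation}
A pole of positive signature contributes $g\,e^{\omega z}$ to $F$, with $g$ real. An Odderon pole has $g$ imaginary.

Let $I=[\omega_-,\omega_+]$, with $\omega_\pm=\alpha_\pm-1$ and $0<\omega_+-\omega_-\le1$. The class $\mathcal R_n(I)$ consists of the finite sums
\begin{equation}\label{sum}
F(z)=\sum_l g_l\,e^{\omega_l z},\qquad \omega_1<\omega_2<\dots\ \text{in } I,
\end{equation}
whose real coefficients $g_1,g_2,\dots$ change sign at most $n$ times, together with all locally uniform limits of such sums. The limits include cuts whose discontinuity changes sign at most $n$ times. They also include the \emph{multipoles}
\begin{equation}\label{multi}
F(z)=U(z)\,e^{\omega z},\qquad U\ \text{a real polynomial},\quad \deg U\le n,\quad \omega\in I,
\end{equation}
which arise when $n+1$ poles merge. Nothing is assumed about the $t$-dependence.

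The first nontrivial class, $\mathcal R_1$, is already wide. It contains every dipole
\begin{equation}\label{dipole}
F=[g_1(t)+g_2(t)\,z]\,e^{[\alpha(t)-1]z},
\end{equation}
and in particular the DP of Ref.~\cite{JLL}. Up to normalization, the latter is
\begin{equation}\label{DP}
F=\frac{d}{d\omega}\Bigl[G(\omega)\,e^{\omega z}\Bigr]_{\omega=\alpha(t)-1},
\end{equation}
with a specific choice of $G$. The class $\mathcal R_1$ also contains any number of positive poles followed, at larger $j$, by any number of negative (absorptive) terms. For $0.2<|t|<0.9$ GeV$^2$, the $C$-even parts of all the fits in Tables III--VI of Ref.~\cite{LRK} are of this type. Their signs, in order of increasing $j$, are $(+,+,-)$ or $(+,+,-,-)$.

\section{Reduction to multipoles}

Fix distinct energies $y_1,\dots,y_N$, and put $z_i=y_i-ia$ and $\sigma_i=\sigma(y_i)$. For real numbers $c_1,\dots,c_N$ define the symmetric matrix
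\begin{equation}\label{M}
M_{pq}(\omega)=\sum_{i}c_i\,e^{2\omega y_i}\,{\rm Re}\,\bigl(z_i^{\,p}\,\bar z_i^{\,q}\bigr),\qquad p,q=0,\dots,n .
\end{equation}

\noindent{\bf Theorem 1.} {\it The following statements are equivalent:

(a) $\sum_ic_i\sigma_i\ge0$ for every $F\in\mathcal R_n(I)$;

(b) $\sum_ic_i\sigma_i\ge0$ for every multipole (\ref{multi});

(c) $M(\omega)$ is positive semidefinite for every $\omega\in I$.}

\noindent{\it Proof.} Clearly (a) implies (b). For $U=\sum_p\xi_pz^p$ one has $\sum_ic_i\sigma_i=\xi^TM(\omega)\xi$, so (b) and (c) are equivalent. We prove that (c) implies (a) in four steps.

{\it Step 1: simplifications.} By continuity it is enough to treat finite sums (\ref{sum}). Contracting their exponents slightly towards the middle of $I$, we may assume that $I$ is shorter than one. Add $n+1$ further energies with coefficients $\epsilon>0$. A nonzero $U$ cannot vanish at all of them, so $M(\omega)$ becomes positive definite on $I$. We prove (a) in this case and then let $\epsilon\to0$.

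{\it Step 2: the interference kernel.} We have
\begin{equation}\label{kernel}
\sum_ic_i\sigma_i=\sum_{l,l'}g_lg_{l'}\,\mathcal K(\omega_l,\omega_{l'}),\qquad
\mathcal K(\omega,\omega')={\rm Re}\sum_ic_i\,e^{\omega z_i+\omega'\bar z_i}.
\end{equation}
The kernel is symmetric, because $e^{\omega z_i+\omega'\bar z_i}=e^{(\omega+\omega')y_i}e^{-ia(\omega-\omega')}$. Put $\delta=\omega-\omega'$ and $\hat\omega=(\omega+\omega')/2\in I$. Differentiation gives
\begin{equation}\label{key}
\partial_\omega^{\,p}\partial_{\omega'}^{\,q}\mathcal K(\omega,\omega')
=\cos(a\delta)\,M_{pq}(\hat\omega)+\sin(a\delta)\,B_{pq}(\hat\omega),
\end{equation}
where $B$ is defined by (\ref{M}) with Re replaced by Im. The matrix $B$ is antisymmetric. Since $|\delta|<1$, we have $\cos(a\delta)>0$. The matrix (\ref{key}) therefore has a positive definite symmetric part, and so do its leading blocks.

A real matrix with this property has a positive determinant: its real eigenvalues are positive and the others come in conjugate pairs. Hence, on all of $I\times I$,
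\begin{equation}\label{wronsk}
\det\bigl[\partial_\omega^{\,p}\partial_{\omega'}^{\,q}\mathcal K\bigr]_{p,q=0}^{r-1}>0,\qquad r=1,\dots,n+1 .
\end{equation}

{\it Step 3: total positivity.} We use a classical lemma \cite{Polya,Karlin}. If smooth functions $f_1,\dots,f_r$ have Wronskians $W(f_1,\dots,f_k)>0$ on an interval for all $k\le r$, then $\det[f_q(x_p)]>0$ whenever $x_1<\dots<x_r$.

To see this, divide row $p$ by $f_1(x_p)>0$ and subtract consecutive rows. What remains is the integral of $\det[(f_{q+1}/f_1)'(x_p')]$ over $x_p<x_p'<x_{p+1}$. The functions $(f_2/f_1)',\dots,(f_k/f_1)'$ have Wronskian $W(f_1,\dots,f_k)/f_1^k>0$, so the lemma follows by induction on $r$.

Apply the lemma first at fixed $\omega$ to the functions $\partial_\omega^{\,p}\mathcal K(\omega,\cdot)$, using (\ref{wronsk}). For any $\omega'_1<\dots<\omega'_r$ with $r\le n+1$, it shows that the Wronskian of $\mathcal K(\cdot,\omega'_1),\dots,\mathcal K(\cdot,\omega'_r)$ is positive on $I$. Applying the lemma again to these functions gives
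\begin{equation}\label{TP}
\det\bigl[\mathcal K(\omega_p,\omega'_q)\bigr]_{p,q=1}^{r}>0,\qquad r\le n+1,
\end{equation}
for any two increasing sequences in $I$.

{\it Step 4: blocks of one sign.} Split the nonzero terms of (\ref{sum}) into consecutive blocks $J_1,\dots,J_r$ of constant sign $\eta_1,\dots,\eta_r$, with $r\le n+1$. Define the symmetric matrix
\begin{equation}
T_{pq}=\sum_{l\in J_p}\sum_{l'\in J_q}|g_l|\,|g_{l'}|\,\mathcal K(\omega_l,\omega_{l'}).
\end{equation}
Expand a leading principal minor of $T$ by linearity in its rows and columns. Each term selects one exponent from each of the blocks involved, for the rows and for the columns. It is thus a positive multiple of a determinant (\ref{TP}). By Sylvester's criterion $T$ is positive definite, and $\sum_ic_i\sigma_i=\eta^TT\eta\ge0$. \hfill$\square$

\noindent{\bf Theorem 2.} {\it For every $F\in\mathcal R_n(I)$ there are real polynomials $U_h$ of degree at most $n$ and points $\omega_h\in I$, $h=1,\dots,N$, such that}
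\begin{equation}\label{mix}
\sigma_i=\sum_{h=1}^N|U_h(z_i)|^2\,e^{2\omega_hy_i},\qquad i=1,\dots,N .
\end{equation}
{\it Positive numbers $\sigma_i$ are an incoherent sum of cross sections from $\mathcal R_n(I)$ if and only if $\sum_ic_i\sigma_i\ge0$ for all $c$ satisfying (c).}

\noindent{\it Proof.} Let $\mathcal C$ be the convex cone generated by the vectors $(|U(z_i)|^2e^{2\omega y_i})_i$. We may restrict $U$ to the unit sphere of a complement to the polynomials vanishing at all $z_i$. The generators then form a compact set of nonzero vectors with non-negative entries, so $\mathcal C$ is closed.

By the separation theorem, a vector lies in $\mathcal C$ exactly when it satisfies every inequality with property (b). By Theorem 1, all cross sections from $\mathcal R_n(I)$ do so, and hence so do their sums. Conversely, the generators themselves come from $\mathcal R_n(I)$. Carath\'eodory's theorem limits the number of terms to $N$. \hfill$\square$

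Thus all interference between different poles and cuts can be traded for an incoherent sum of multipoles. Sums over helicities and integrals over a bin in $t$ stay in $\mathcal C$, so the inequalities apply to them unchanged. In particular, adding terms to a fit without adding a sign change never leads out of the cone generated by dipoles.

Some limit on the length of $I$ is essential. The amplitude $F=1+e^{2z}$ vanishes at $y=0$, which is impossible for a nonzero sum (\ref{mix}) with $n\le1$. For $n=0$ the unit length is optimal: $|1+e^{wz}|^2$ is not log-convex in $y$ when $1<w<3$, whereas every sum (\ref{mix}) with $n=0$ is.

\section{Results}

\subsection{Bounds between energies}

For $n=1$, put $\mu(k)=\sum_ic_ie^{ky_i}$ with $k=2\omega$. Then
\begin{equation}
M=\begin{pmatrix}\mu&\mu'\\ \mu'&\mu''+a^2\mu\end{pmatrix}.
\end{equation}
Where $\mu>0$, condition (c) becomes $(\ln\mu)''\ge-\pi^2/4$. This describes the tests for any number of energies. We now extract explicit ones.

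\noindent{\bf Theorem 3.} {\it Let $\Delta_1=y_2-y_1>0$, $\Delta_2=y_3-y_2>0$ and $\theta=\Delta_2/(\Delta_1+\Delta_2)$. Every incoherent sum of cross sections with $n\le1$ obeys}
\begin{equation}\label{three}
\sigma_2\le K\,\sigma_1^{\theta}\,\sigma_3^{1-\theta},\qquad
K=\max_u\frac{x_2^2+a^2}{(x_1^2+a^2)^{\theta}(x_3^2+a^2)^{1-\theta}},
\end{equation}
{\it where $x_i=y_i-u$. The constant is optimal and does not depend on the position of the singularities. The maximum is reached at a root of the cubic $x_1x_2x_3=a^2(x_1+x_2+x_3)$, and}
\begin{equation}\label{Kbound}
K\le\exp\bigl(\Delta_1\Delta_2/2\pi^2\bigr).
\end{equation}

\noindent{\it Proof.} For a dipole $(z-u)e^{\omega z}$ the powers of $s$ cancel in $\sigma_2/\sigma_1^\theta\sigma_3^{1-\theta}$, leaving the fraction in (\ref{three}). A simple pole corresponds to $u\to\infty$. H\"older's inequality carries the bound over to sums, and Theorem 2 carries it to $\mathcal R_1$. The maximizing dipole gives equality.

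With $(w_1,w_2,w_3)=(-\theta,1,\theta-1)$, the logarithm of the fraction is stationary when ${\rm Re}\sum_iw_i/(x_i-ia)=0$. Since $\sum_iw_i=\sum_iw_ix_i=0$, this sum equals a nonzero real constant divided by $\prod_i(x_i-ia)$. The cubic is the condition that this product be imaginary.

Finally, the second derivative of $\ln(x^2+a^2)$ has minimum $-1/4a^2=-1/\pi^2$. So $\ln(x^2+a^2)+x^2/2\pi^2$ is convex, which gives (\ref{Kbound}). \hfill$\square$

The bound is sensitive to the Odderon. Adding the odd pole $i\varphi\,e^{\omega z}$ to the dipole replaces $a^2$ by $(a-\varphi)^2$, and the fraction in (\ref{three}) can then be arbitrarily large.

When the energies merge, (\ref{Kbound}) limits the fall of the effective trajectory $\alpha_{\rm eff}=1+\frac12\,d\ln\sigma/d\ln s$:
\begin{equation}\label{aeff}
\frac{d\alpha_{\rm eff}}{d\ln s}\ge-\frac1{2\pi^2}.
\end{equation}

For general $n$ there is an explicit extrapolation formula. Define
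\begin{equation}
\Lambda(\Delta)=\frac{|\Delta|+\sqrt{\Delta^2+\pi^2}}{\pi},\qquad D(\Delta)=|\Delta|\sqrt{\Delta^2+\pi^2}.
\end{equation}

\noindent{\bf Theorem 4.} {\it Let $m=\lfloor n/2\rfloor+1$, and let $y_0,y_1,\dots,y_m$ be distinct. Every incoherent sum of cross sections from $\mathcal R_n(I)$ obeys}
\begin{equation}\label{extra}
\sqrt{\sigma_0}\le\sum_{i=1}^m\Lambda(y_0-y_i)\prod_{l\ne i}\frac{D(y_0-y_l)}{D(y_i-y_l)}\,
\Bigl(\frac{s}{s_i}\Bigr)^{\alpha_i-1}\sqrt{\sigma_i}\,.
\end{equation}
{\it Here $s$ is the squared energy at $y_0$, $l$ runs over $1,\dots,m$, and $\alpha_i=\alpha_+$ if $y_i<y_0$, $\alpha_i=\alpha_-$ otherwise. For odd $n$ no coefficient can be lowered. Fewer than $m$ energies give no upper bound on $\sigma_0$.}

\noindent{\it Proof.} A real polynomial $U$ of degree at most $2m-1$ is determined by its values at the $2m$ nodes $z_i,\bar z_i$, and $|U(\bar z_i)|=|U(z_i)|$. Use Lagrange's formula for $U(z_0)$, with
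\[
|z_i-\bar z_i|=\pi,\qquad |z_i-z_l|\,|z_i-\bar z_l|=D(y_i-y_l).
\]
The moduli of the two coefficients belonging to $z_i$ and $\bar z_i$ add up to $\Lambda\prod(D/D)$. This proves (\ref{extra}) for one multipole. Minkowski's inequality and Theorem 2 give the general case.

For $n=2m-1$ the values $U(z_i)$ are arbitrary complex numbers. Set all but one to zero, choose the remaining phase so that its two terms align, and take $\omega=\alpha_i-1$. Equality results.

Lastly, $U=\prod_{l=1}^{m-1}(z-z_l)(z-\bar z_l)$ has degree at most $n$. It vanishes at $m-1$ prescribed energies and not at $y_0$. \hfill$\square$

For $n=1$ and $\Delta=\ln(s_2/s_1)>0$, Theorem 4 reads
\begin{equation}\label{two}
\Lambda^{-2}(\Delta)\,e^{2(\alpha_--1)\Delta}\le\frac{\sigma_2}{\sigma_1}\le\Lambda^2(\Delta)\,e^{2(\alpha_+-1)\Delta}.
\end{equation}

\subsection{$pp$ data without the Odderon}

Take two energies and two momentum transfers $t_b<t_a<0$, and form the double ratio
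\begin{equation}
Q=\frac{\sigma_2(t_b)/\sigma_1(t_b)}{\sigma_2(t_a)/\sigma_1(t_a)} .
\end{equation}
It does not depend on the overall normalization at either energy. For the general dipole (\ref{dipole}), with any number of helicity amplitudes on one trajectory, Eq.~(\ref{two}) gives the sharp bound
\begin{equation}\label{Q1}
Q\le\Lambda^4\,e^{-2\Delta[\alpha(t_a)-\alpha(t_b)]}.
\end{equation}
In the DP model (\ref{DP}) the two residues are related, and more can be said.

\noindent{\bf Theorem 5.} {\it Let $G$ in (\ref{DP}) be any real $C^2$ function and $\alpha(t)$ any non-decreasing $C^1$ trajectory. Suppose that $[t_b,t_a]$ lies inside the first cone at the lower energy, in the sense that $d\sigma_1/dt\ne0$ there. If $\zeta\equiv(2\Delta/\pi)\sqrt{\sigma_1(t_b)/\sigma_1(t_a)}<1$, then}
\begin{equation}\label{Q2}
Q\le\frac{\Lambda^2}{(1-\zeta)^2}\,e^{-2\Delta[\alpha(t_a)-\alpha(t_b)]}\le\frac{\Lambda^2}{(1-\zeta)^2}.
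\end{equation}

\noindent{\it Proof.} Put $H(\omega)=G(\omega)e^{\omega y_1}$. Then
\begin{equation}
\sigma_1=H'^2+a^2H^2,\qquad \sqrt{\sigma_2}=e^{\omega\Delta}\,|H'-iaH+\Delta H| .
\end{equation}
Since $d\sigma_1/dt=2\alpha'(t)H'(H''+a^2H)$, the derivative $H'$ has no zero between $\omega_b=\alpha(t_b)-1$ and $\omega_a=\alpha(t_a)-1$. Changing the overall sign if necessary, let $H'>0$. Then
\[
H(\omega_a)\ge H(\omega_b)\ge-\sqrt{\sigma_1(t_b)}/a .
\]
If $H(\omega_a)\ge0$, then $|H'-iaH+\Delta H|\ge\sqrt{\sigma_1(t_a)}$ at $\omega_a$. Otherwise the triangle inequality bounds it below by $\sqrt{\sigma_1(t_a)}-\Delta|H(\omega_a)|$. In both cases
\[
\sigma_2(t_a)/\sigma_1(t_a)\ge(1-\zeta)^2e^{2\omega_a\Delta}.
\]
Dividing the upper bound (\ref{two}) at $t_b$ by this inequality gives (\ref{Q2}). \hfill$\square$

We choose $\sqrt{s_1}=62.5$ GeV and $\sqrt{s_2}=8$ TeV, so that $\Delta=9.70$ and $\Lambda^2=40.1$. The point $t_a=-0.514$ GeV$^2$ is in the LHC dip. The point $t_b=-1.265$ GeV$^2$ precedes the ISR dip at $-1.35$ GeV$^2$ \cite{BPRS}. The cross sections are listed in Table~\ref{data}.

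\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\sqrt s$ & $t_a=-0.514$ GeV$^2$ & $t_b=-1.265$ GeV$^2$\\
\hline
62.5 GeV & $0.239$ (20\%) & $3.0\cdot10^{-5}$ (20\%)\\
8 TeV & $0.0156$ (10\%) & $4.2\cdot10^{-3}$ (8\%)\\
13 TeV & --- & $4.1\cdot10^{-3}$ (6\%)\\
\hline
\end{tabular}
\end{center}
\caption{$d\sigma/dt$ for $pp$ scattering in mb/GeV$^2$, with relative errors.}\label{data}
\end{table}

The 8 TeV entries come from Table 1 of Ref.~\cite{T8}. The first is the mean of the three bins in $0.494<|t|<0.534$ GeV$^2$. The second is the exponential interpolation between the two bins that meet at $t_b$, whose averages are $7.34\cdot10^{-3}$ and $2.63\cdot10^{-3}$.

The other entries are read from the single-energy parametrizations of the data \cite{AS,T13} in Tables I and II of Ref.~\cite{GS}, which we use only as interpolating curves. The 20\% error is our allowance for this procedure. The separate parametrization of Ref.~\cite{Fag} gives $0.25$ and $3.2\cdot10^{-5}$ at the ISR. The 6\% error covers the normalization at 13 TeV. With the Reggeon parameters of Ref.~\cite{JLL}, the $f$ and $\omega$ exchanges are below 1\% of the amplitude at all these points.

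We find $\zeta=0.069$ and
\begin{equation}
\ln Q=7.7\pm0.3,\qquad Q\approx2.2\cdot10^3 .
\end{equation}
There are three consequences.

(i) Theorem 5 requires $Q\le46$. The data exceed this by a factor of about 45. \emph{No residue function and no non-decreasing trajectory lets the DP model describe the $pp$ data by itself.}

(ii) For the general dipole with spin, $\ln\Lambda^4=7.38$, and Eq.~(\ref{Q1}) bounds the mean slope of the trajectory:
\begin{equation}\label{slope}
\frac{\alpha(t_a)-\alpha(t_b)}{t_a-t_b}\le-0.02\pm0.02\ {\rm GeV}^{-2}.
\end{equation}
The standard Pomeron slope is $0.25$ GeV$^{-2}$ \cite{DL}, and that of Ref.~\cite{JLL} is $0.44$ GeV$^{-2}$. Lowering $Q$ by a factor of three would raise the limit only to $0.06$ GeV$^{-2}$.

(iii) For any number of poles and cuts with $n\le1$, Eq.~(\ref{two}) requires a singularity to the right of $j=1$ even at $t_b$:
\begin{equation}\label{aplus}
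\alpha_+(-1.265\ {\rm GeV}^2)\ge1.064\pm0.011 .
\end{equation}

The class $\mathcal R_1$ as a whole is not excluded by these numbers. For the three energies of Table~\ref{data}, the cubic of Theorem 3 has its maximizing root at $x_2=-2.35$, which gives $K=1.33$. At $t_b$ the data give $\sigma_2/\sigma_1^\theta\sigma_3^{1-\theta}=1.60\pm0.16$. This is above the bound, but by less than two standard deviations.

\subsection{The Tevatron energy}

Without an Odderon, and at energies where secondary Reggeons are negligible, the $pp$ and $\bar pp$ cross sections coincide. Theorem 3 may then mix the two reactions. At each $t$, or in each bin of $t$,
\begin{equation}\label{Tev}
\sigma(1.96\ {\rm TeV})\le1.093\;\sigma(0.546\ {\rm TeV})^{0.211}\,\sigma(2.76\ {\rm TeV})^{0.789}.
\end{equation}
This replaces an extrapolation to the Tevatron by an interpolation with a proved error, valid throughout $\mathcal R_1$. We do not evaluate its significance here. That requires the full covariance matrices of the three measurements.

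\subsection{Limits on Pomeron dominance}

Write $A=A_P+A_{\rm rest}$, where $A_P$ belongs to the class under test and $A_{\rm rest}$ is arbitrary. As in Ref.~\cite{JLL}, let $R=|A_{\rm rest}|^2/|A|^2$, with both squares summed over helicities. If $R\le r^2<1$ at the points compared, the triangle inequality gives
\[
(1-r)^2\sigma\le\sigma_P\le(1+r)^2\sigma .
\]
Suppose the data exceed the bound (\ref{Q1}) by a factor $V>1$. Since $\sigma_P$ obeys that bound, $[(1+r)/(1-r)]^4\ge V$. Therefore
\begin{equation}\label{R}
\max R\ge\tanh^2\bigl(\tfrac18\ln V\bigr),
\end{equation}
where the maximum is over the four points entering $Q$. For a violation of (\ref{three}), the same argument gives (\ref{R}) with $\frac14$ in place of $\frac18$.

For a dipole with mean slope $0.25$ GeV$^{-2}$, the data give $\ln V=3.9$ and $\max R\ge0.2$. For $0.44$ GeV$^{-2}$ they give $\ln V=6.7$ and $\max R\ge0.46$. These are central values, and they involve no assumption about the form of the Odderon.

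A violation can come from an Odderon or from further $C$-even structure. The two can be told apart. An odd amplitude is $i$ times a function of the form (\ref{sum}), and
\[
\tfrac12(\sigma_{pp}+\sigma_{\bar pp})=|F_{\rm even}|^2+|F_{\rm odd}|^2 .
\]
If both parts have at most $n$ sign changes in $I$, this average obeys all the inequalities of Theorem 1, even when $\sigma_{pp}$ does not.

\section{Conclusions}

We have replaced the failure of a particular fit by a complete set of inequalities for $C$-even Regge amplitudes. We conclude that:

1. An amplitude with at most $n$ sign changes in the $j$-plane has the same cross sections as an incoherent sum of multipoles of order at most $n+1$. Every linear test is decided by one $(n+1)\times(n+1)$ matrix, Eq.~(\ref{M}).

2. The claim of Ref.~\cite{JLL}, that $pp$ data alone require more than the dipole Pomeron, holds for every residue function and every non-decreasing trajectory. Among the four exchanges of that model, and with its small secondary Reggeons, only the Odderon can supply the difference. The conclusion extends to arbitrary dipoles with spin unless the trajectory is essentially flat, Eq.~(\ref{slope}).

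3. This is not a model-independent proof that the Odderon exists. Even amplitudes with a singularity obeying (\ref{aplus}), or with $n\ge2$, remain allowed. Complex singularities, as in Ref.~\cite{MN}, and untruncated eikonal series lie outside our class.

4. Table~\ref{pred} lists parameter-free tests of the whole class $\mathcal R_1$ for present and future data.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\sqrt{s_1},\ \sqrt{s_2},\ \sqrt{s_3}$ (TeV) & $\theta$ & $K$\\
\hline
0.0625,\ \ 8,\ \ 13 & 0.091 & $1.33$\\
0.546,\ \ 0.9,\ \ 1.96 & 0.609 & $\le1.083$\\
0.546,\ \ 1.96,\ \ 2.76 & 0.211 & $\le1.093$\\
8,\ \ 13,\ \ 14 & 0.132 & $\le1.008$\\
\hline
\end{tabular}
\end{center}
\caption{Constants in $\sigma_2\le K\sigma_1^\theta\sigma_3^{1-\theta}$. The first is the optimal value, and the others follow from Eq.~(\ref{Kbound}).}\label{pred}
\end{table}

\begin{thebibliography}{99}
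\bibitem{JLL} L.L.~Jenkovszky, A.I.~Lengyel and D.I.~Lontkovskyi, arXiv:1105.1202.
\bibitem{JW} L.L.~Jenkovszky and A.N.~Vall, Czech. J. Phys. B {\bf 26} (1976) 447.
\bibitem{SBJ} I.~Szanyi, N.~Bence and L.~Jenkovszky, arXiv:1808.03588.
\bibitem{MN} E.~Martynov and B.~Nicolescu, arXiv:1808.08580.
\bibitem{D0TOTEM} D0 and TOTEM Collaborations, Phys. Rev. Lett. {\bf 127} (2021) 062003.
\bibitem{Csorgo} T.~Cs\"org\H{o}, T.~Nov\'ak, R.~Pasechnik, A.~Ster and I.~Szanyi, Eur. Phys. J. C {\bf 81} (2021) 180.
\bibitem{VGPR} J.A.~Velazquez Corral, B.G.~Giraud, R.~Peschanski and C.~Royon, arXiv:2607.11286.
\bibitem{Pras} M.~Prasza\l owicz, arXiv:2611.40730.
\bibitem{LRK} E.G.S.~Luna, M.G.~Ryskin and V.A.~Khoze, arXiv:2608.25713.
\bibitem{Polya} G.~P\'olya, Trans. Amer. Math. Soc. {\bf 24} (1922) 312.
\bibitem{Karlin} S.~Karlin, {\it Total Positivity}, Vol.~I, Stanford University Press, 1968, Ch.~2.
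\bibitem{BPRS} C.~Baldenegro, M.~Prasza\l owicz, C.~Royon and A.~Sta\'sto, arXiv:2406.01737.
\bibitem{T8} TOTEM Collaboration, arXiv:2111.11991.
\bibitem{AS} U.~Amaldi and K.R.~Schubert, Nucl. Phys. B {\bf 166} (1980) 301.
\bibitem{T13} TOTEM Collaboration, Eur. Phys. J. C {\bf 79} (2019) 861.
\bibitem{GS} V.P.~Gon\c{c}alves and P.V.R.G.~Silva, arXiv:1811.12250.
\bibitem{Fag} D.A.~Fagundes, G.~Pancheri, A.~Grau, S.~Pacetti and Y.N.~Srivastava, Phys. Rev. D {\bf 88} (2013) 094019, Table II.
\bibitem{DL} A.~Donnachie and P.V.~Landshoff, Nucl. Phys. B {\bf 267} (1986) 690.
\end{thebibliography}
\end{document}
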